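# Birationality, Rees algebras and cores: an elementary proof of a theorem of Kustin, Polini and Ulrich

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kustin, Polini and Ulrich characterized birational parametrizations of curves in terms of the Rees algebra and the core of the base ideal. We prove their theorem, over any infinite field, without using the theory of cores. The main step is that a determinant which vanishes for almost every member of a pencil vanishes for all of them. The same method gives their core formula and their $(R_i)$ criterion in any number of variables.

## 1. Introduction

Let $k$ be an infinite field, $R=k[x_1,\dots,x_s]$ with $s\ge2$, and $\mathfrak m=(x_1,\dots,x_s)$. Let $g_1,\dots,g_n$ be linearly independent forms of degree $d$ that generate an $\mathfrak m$-primary ideal $I$, and let $V$ be their span. They define a morphism $\Psi:\mathbb P^{s-1}\to\mathbb P^{n-1}$. Put

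$$A=k[V]\subset B=k[R_d],\qquad \mathcal R=R[It]\subset\mathcal S=R[\mathfrak m^dt].$$

We give $A$ and $B$ their standard gradings and write $e(\cdot)$ for multiplicity.

An ideal $J\subset I$ is a *reduction* of $I$ if $JI^j=I^{j+1}$ for some $j$. The intersection of all reductions is $\operatorname{core}(I)$. The intersection of the homogeneous ones is $\operatorname{gradedcore}(I)$.

The following is the main theorem of [KPU], stated in its introduction and as Corollary 5.14.

**Theorem 1.** *Let $s=2$. The following are equivalent.*

1. *$\Psi$ is birational onto its image.*
2. *$\mathcal R$ satisfies Serre's condition $(R_1)$.*
3. *$\omega_{\mathcal R}=\omega_{\mathcal S}$.*
4. *$\operatorname{End}_{\mathcal R}(\omega_{\mathcal R})=\operatorname{End}_{\mathcal S}(\omega_{\mathcal S})$.*
5. *$e(A)=d$.*
6. *$\operatorname{core}(I)=\mathfrak m^{2d-1}$.*
7. *$\operatorname{core}(I)=\operatorname{adj}(I^2)$.*
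8. *$\operatorname{core}(I)$ is integrally closed.*

*They are all implied by:*

9. *The column degrees of a homogeneous Hilbert–Burch matrix $\varphi$ of $(g_1,\dots,g_n)$ have greatest common divisor $1$.*

As in [KPU], condition (3) refers to the natural inclusion $\omega_{\mathcal S}=\operatorname{Hom}_{\mathcal R}(\mathcal S,\omega_{\mathcal R})\subset\omega_{\mathcal R}$. The rings in (4) are subrings of the common fraction field of $\mathcal R$ and $\mathcal S$. The ideal in (7) is Lipman's adjoint [L].

### Previous work

For $n=s+1$, Hong, Simis and Vasconcelos [HSV, §2] proved that birationality, $(R_1)$ and $e(A)=d^{s-1}$ are equivalent. Huneke and Swanson [HS] proved (7) for integrally closed ideals in dimension two. Corso, Polini and Ulrich [CPU2, §4] computed the core of a power of a complete intersection.

The only proof of the whole of Theorem 1 that I know is the one in [KPU]. It has three parts.

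- For (1)⇒(6), it recovers the core from the canonical module of the extended Rees algebra [PU, FPU]. It also uses localization of cores [PUV] and the formula of [CPU2].
- For (8)⇒(1) and (9)⇒(1), it proves a reparametrization theorem using row ideals [EU], descent of minimal multiplicity, and normalizations of Veronese subrings. It then computes the core using the flat base change theorem of [CPU1].
- For (1)⇔(2), it computes the multiplicity of $\mathcal R_{\mathfrak m\mathcal R}$.

### What is new

The statements are those of [KPU]. The contribution is a proof that uses none of the tools just listed.

- The implication (1)⇒(6) comes from taking lowest-degree terms (Lemma 2) and from one determinant (Lemma 3).
- The implication (8)⇒(1) is a comparison of two degrees and needs no computation of the core. The reparametrization behind it is Lüroth's theorem, whose short textbook proof is included.
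- Conditions (2)–(4) are read off from the identity $(\mathcal S/\mathcal R)\otimes_Rk=B/A$.

Varying a reduction in a pencil is an idea found in [HS] and [CPU2, Lemma 2.2]. The point of Lemma 3 is to specialize to a member of the pencil that is *not* a reduction. No step requires $k$ to be perfect, as is assumed in [KPU, §4].

Sections 2–5 prove Theorem 1. Section 6 derives the other results announced in the abstract of [KPU].

## 2. Standard facts

Call a set of forms *base point free* if it has no common zero in $\mathbb P^{s-1}(\bar k)$. Since $k$ is infinite, a base point free vector space of forms contains a form that is nonzero at each of finitely many prescribed points. It also contains $s$ forms that are base point free.

**(F1)** If $a_1,\dots,a_s$ are base point free forms of positive degrees $d_i$, they are a regular sequence, and $R$ is free over the polynomial ring $k[a_1,\dots,a_s]$. The top nonzero component of $R/(a_1,\dots,a_s)$ has degree $\sum(d_i-1)$ and is the socle. See [BH].

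**(F2)** An $\mathfrak m$-primary ideal $J$ generated by forms of degree $c$ satisfies $J\mathfrak m^{cj}=\mathfrak m^{c(j+1)}$ for large $j$. So it is a reduction of $\mathfrak m^c$, and hence of every ideal between the two. In particular, $A\subset B$ and $\mathcal R\subset\mathcal S$ are finite extensions.

**(F3)** The adjoint of an ideal depends only on its integral closure, and $\operatorname{adj}(\mathfrak m^N)=\mathfrak m^{N-s+1}$ for $N\ge s$ [L, §1.3]. Hence $\operatorname{adj}(I^s)=\mathfrak m^{sd-s+1}$. Thus (6) and (7) are the same statement.

Let $K=k(g_2/g_1,\dots,g_n/g_1)$ be the function field of the image of $\Psi$, and put $r=[k(\mathbb P^{s-1}):K]$. Condition (1) says that $r=1$. Adjoining the transcendental element $g_1$ to these two fields gives the fraction fields of $A$ and $B$. So $r=\operatorname{rank}_AB$.

For a $k$-point $p$ of $\mathbb P^{s-1}$, put $V_p=\{g\in V:g(p)=0\}$. These are the pullbacks of the linear forms vanishing at $\Psi(p)$, so they cut out the scheme-theoretic fibre through $p$. If $r=1$, then $\Psi$ is an isomorphism over a dense open subset of its image. Therefore:

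**(F4)** If $r=1$, then $V_p$ cuts out the reduced point $p$ for general $p$. For $s=2$, this says that $\gcd V_p$ is the linear form vanishing at $p$.

## 3. The core

**Lemma 2.** *Let $f_1,\dots,f_s$ be base point free forms of the same positive degree, generating the ideal $\mathfrak q$. Suppose that each $g_i$ is a form of degree $\delta$ in $f_1,\dots,f_s$. Then*

$$\mathfrak q^{\,s(\delta-1)+1}\subset\operatorname{core}(I).$$

*In particular, taking $f_i=x_i$, one always has $\mathfrak m^{sd-s+1}\subset\operatorname{core}(I)$.*

*Proof.* Let $J$ be any reduction of $I$, not necessarily homogeneous, with $JI^j=I^{j+1}$. Let $W\subset V$ be the space of degree $d$ components of the elements of $J$. Since $I=V\oplus\mathfrak mI$, we have $W\subset J+\mathfrak mI$.

Taking components of degree $d(j+1)$ gives $WV^j=V^{j+1}$, so $W$ is base point free. Choose base point free $a_1,\dots,a_s\in W$. These are forms of degree $\delta$ in the polynomial ring $k[f]=k[f_1,\dots,f_s]$. They are base point free there too, since by freeness $k[f]/(a)$ embeds in $R/(a)$.

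Put $N=s(\delta-1)+1$. By (F1) applied in $k[f]$, and because $I\subset\mathfrak q^\delta$,

$$\mathfrak q^N=(a_1,\dots,a_s)\,\mathfrak q^{N-\delta}\subset J+\mathfrak m\,\mathfrak q^N .$$

Iterating gives $\mathfrak q^N\subset J+\mathfrak m^i$ for every $i$. Since $J\supset I^{j+1}$ contains a power of $\mathfrak m$, we get $\mathfrak q^N\subset J$. ∎

**Lemma 3.** *If $s=2$ and $r=1$, then $\operatorname{gradedcore}(I)\subset\mathfrak m^{2d-1}$.*

*Proof.* The graded core is a homogeneous ideal in a domain. So it suffices to show that any form $h$ of degree $2d-2$ in it is zero.

Let $p$ be a general $k$-point. By (F4), $\gcd V_p$ is the linear form $\ell$ vanishing at $p$. Choose

- a nonzero $a=\ell a'\in V_p$,
- $b=\ell b'\in V_p$ with $b'$ prime to $a'$,
- $c\in V$ prime to $a$.

For $\tau\in k$, consider the linear map

$$\mu_\tau:R_{d-2}\oplus R_{d-2}\longrightarrow R_{2d-2},\qquad (u,v)\longmapsto ua+v(b+\tau c).$$

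Its matrix has $2d-1$ rows and $2d-2$ columns. Append $h$ as a last column, and let $D(\tau)$ be the determinant. This is a polynomial in $\tau$.

For all but finitely many $\tau$, the forms $a$ and $b+\tau c$ are coprime, so they generate a reduction of $I$ by (F2). Then $h\in\operatorname{im}\mu_\tau$, and $D(\tau)=0$. Hence $D(0)=0$.

The map $\mu_0$ is injective: $ua'+vb'=0$ forces $a'\mid v$, while $\deg a'=d-1>d-2$. So $D(0)=0$ means that

$$h\in\operatorname{im}\mu_0\subset(\ell).$$

Thus $h$ vanishes at a general point, and $h=0$. ∎

Lemmas 2 and 3 prove **(1)⇒(6)**. We have **(6)⇔(7)** by (F3), and **(6)⇒(8)** because powers of $\mathfrak m$ are integrally closed.

## 4. Conditions (8) and (9) imply birationality

In this section $s=2$.

**Lemma 4 (Lüroth).** *There are coprime forms $f_1,f_2$ of degree $r$ with $K=k(f_1/f_2)$, and binary forms $G_i$ of degree $\delta=d/r$ with $g_i=G_i(f_1,f_2)$.*

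*Proof.* We recall the classical argument [vdW]. Put $z=x_1/x_2$. The minimal polynomial $P(w)$ of $z$ over $K$ has degree $r$. It has a nonconstant coefficient $\theta=u(z)/v(z)$, written in lowest terms. Put $\rho=\max(\deg u,\deg v)$.

Multiply $P$ by the least common denominator of its coefficients to obtain a primitive polynomial $F\in k[z][w]$. Its leading coefficient is divisible by $v$, and another nonzero coefficient is divisible by $u$. So $\deg_zF\ge\rho$.

Since $P$ divides $u(w)-\theta v(w)$, Gauss's lemma gives

$$u(w)v(z)-u(z)v(w)=F\cdot Q\qquad\text{in }k[z,w].$$

The left side has degree $\rho$ in each variable, so $Q\in k[w]$. As $u(z)$ and $v(z)$ are linearly independent over $k$, the polynomial $Q$ divides both $u(w)$ and $v(w)$. Hence $Q$ is constant and $\rho=r$. Since $[k(z):k(\theta)]\le\rho$, it follows that $K=k(\theta)$. Take $f_1=x_2^ru(z)$ and $f_2=x_2^rv(z)$.

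Each $g_i/g_1$ lies in $k(f_1/f_2)$. Clearing denominators and common factors gives

$$[g_1:\dots:g_n]=[G_1(f_1,f_2):\dots:G_n(f_1,f_2)]$$

for base point free binary forms $G_i$ of a common degree $\delta$. Both displayed tuples are base point free, so they differ by a constant factor. Absorbing it into the $G_i$ gives $g_i=G_i(f_1,f_2)$ and $d=r\delta$. ∎

**(8)⇒(1).** By Lemmas 2 and 4, the core contains $(f_1,f_2)^{2\delta-1}$. This ideal is $\mathfrak m$-primary and generated in degree $2d-r$, so it is a reduction of $\mathfrak m^{2d-r}$. If the core is integrally closed, then for any coprime $a,b\in V$,

$$\mathfrak m^{2d-r}\subset\operatorname{core}(I)\subset(a,b).$$

But $R/(a,b)$ is nonzero in degree $2d-2$. Hence $r=1$.

**(9)⇒(1).** Since $R$ is free over $k[f_1,f_2]$, substituting $f_1,f_2$ into a homogeneous Hilbert–Burch matrix of the $G_i$ gives one for the $g_i$. Its column degrees are multiples of $r$. The column degrees do not depend on the choice of matrix, by uniqueness of the minimal free resolution. So (9) forces $r=1$.

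## 5. Conditions (1)–(5)

In this section $s\ge2$ is arbitrary, and (5) is read as $e(A)=d^{s-1}$.

**(1)⇔(5).** From $\dim_kB_j=\binom{dj+s-1}{s-1}$ we get $e(B)=d^{s-1}$. Also $e(B)=r\,e(A)$, because $B$ contains a graded free $A$-module of rank $r$ with torsion quotient.

**(1)⇔(2).** The domains $\mathcal R$ and $\mathcal S$ have dimension $s+1$ and the same fraction field $L$. The ring $\mathcal S$ is normal, being the subring of $R[t]$ on which the monomial valuation with $\nu(x_i)=1$ and $\nu(t)=-d$ is nonnegative. So $\mathcal S$ is the normalization of $\mathcal R$.

Put $M=\mathcal S/\mathcal R$. Since $I^j/\mathfrak mI^j=V^j$, we have $\mathcal R/\mathfrak m\mathcal R=A$. Likewise $\mathcal S/\mathfrak m\mathcal S=B$. Hence $M/\mathfrak mM=B/A$.

Inverting any $x_i$ turns both Rees algebras into $R_{x_i}[t]$, so $M$ is supported in $V(\mathfrak m\mathcal R)=\operatorname{Spec}A$. Nakayama's lemma now gives

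$$\operatorname{Supp}_{\mathcal R}M=\operatorname{Supp}_A(B/A).\tag{$*$}$$

The ring $A$ is a domain of dimension $s$, and $B/A$ has rank $r-1$. So (1) is equivalent to

$$\dim M\le s-1.\tag{$**$}$$

This says that $\mathcal R$ agrees with its normalization at every prime of height one, which is (2).

**$(**)$⇔(3)⇔(4).** Let $T\subset\mathcal R$ be a graded Noether normalization, and write $N^*=\operatorname{Hom}_T(N,T)$. The inclusion $\omega_{\mathcal S}\subset\omega_{\mathcal R}$ is, up to a common shift, the restriction map $\mathcal S^*\subset\mathcal R^*$. By Hom–tensor adjunction,

$$\operatorname{End}_{\mathcal R}(\mathcal R^*)=\operatorname{Hom}_T(\mathcal R^*,T)=\mathcal R^{**}\subset L,$$

and similarly for $\mathcal S$. Thus (3) says $\mathcal R^*=\mathcal S^*$, and (4) says $\mathcal R^{**}=\mathcal S^{**}$.

A finitely generated torsion-free module $N$ over the polynomial ring $T$ is free at every height one prime $\mathfrak p$. It satisfies $N^{***}=N^*$ and $N^{**}=\bigcap_{\operatorname{ht}\mathfrak p=1}N_{\mathfrak p}$. So (3) and (4) are each equivalent to $\mathcal R_{\mathfrak p}=\mathcal S_{\mathfrak p}$ for all such $\mathfrak p$, which is $(**)$.

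This completes the proof of Theorem 1. ∎

## 6. The companion results

Nothing in this section is needed for Theorem 1.

**Theorem 5** ([KPU]).

*(a) For any $s\ge2$, if $\Psi$ is birational onto its image, then*
$$\operatorname{core}(I)=\operatorname{gradedcore}(I)=\mathfrak m^{sd-s+1}=\operatorname{adj}(I^s).$$

*(b) For $1\le i\le s$, the ring $\mathcal R$ satisfies $(R_i)$ if and only if $\Psi$ is birational onto its image and $A$ satisfies $(R_{i-1})$.*

*(c) For $s=2$ and any $r$, with $f_1,f_2$ as in Lemma 4,*
$$\operatorname{core}(I)=\operatorname{gradedcore}(I)=(f_1,f_2)^{2d/r-1}.$$

*(d) For $s=2$ and a general $k$-point $p$, the gcd of the entries of $(g_1(p),\dots,g_n(p))\,\varphi$ is $\Phi_p=f_2(p)f_1-f_1(p)f_2$. So two general points give generators of $k[f_1,f_2]$.*

*Proof.* (a) Put $\sigma=s(d-1)$. By Lemma 2 and (F3), it suffices to show that a form $h$ of degree $\sigma$ in the graded core vanishes at a general $k$-point $p$. We follow Lemma 3.

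By (F4), general $a_1,\dots,a_{s-1}\in V_p$ cut out a finite scheme $Z$ that is reduced at $p$. Choose $b\in V_p$ vanishing at no other point of $Z$. Choose $c\in V$ and a linear form $y$, each vanishing nowhere on $Z$. Put $C=R/(a_1,\dots,a_{s-1})$. By (F1), $y$ is a nonzerodivisor on $C$, so $C\subset C_y=\mathcal O(Z)[y^{\pm1}]$.

We claim that multiplication by $b$ is injective on $C_{\sigma-d}$. (This is the classical Cayley–Bacharach property, which was related to cores in [FPU].) Let $u\in C$ be a nonzero form of least degree with $bu=0$. By minimality, $u\notin yC$. Since $b$ is invertible on $Z\setminus\{p\}$ and $Z$ is reduced at $p$, the homogeneous ideal of $p$ annihilates $u$. That ideal and $y$ generate $\mathfrak m$, so $u$ gives a nonzero socle element of $C/yC$. By (F1),
$$\deg u=(s-1)(d-1)=\sigma-d+1,$$
which proves the claim.

Let $u_1,\dots,u_m$ be a basis of $C_{\sigma-d}$. For all but finitely many $\tau\in k$, the ideal $(a_1,\dots,a_{s-1},b+\tau c)$ is a reduction of $I$, and so

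$$h\wedge(b+\tau c)u_1\wedge\dots\wedge(b+\tau c)u_m=0\quad\text{in }\textstyle\bigwedge^{m+1}C_\sigma .$$

This polynomial identity also holds at $\tau=0$. The $bu_i$ are linearly independent, so $h\in bC$. Hence $h(p)=0$.

(b) Both sides imply $r=1$, by Section 5, so assume this. Then $B$ is the normalization of $A$.

The rings $\mathcal S$ and $B$ are regular away from their homogeneous maximal ideals. Indeed, $\mathcal S$ becomes a localized polynomial ring on inverting $x_j$ or $x_j^dt$, and so does $B$ on inverting $x_j^d$.

Away from the homogeneous maximal ideal, the nonregular loci of $\mathcal R$ and $A$ are therefore the two sides of $(*)$, and they coincide. A prime in $\operatorname{Spec}A$ has height one more in $\mathcal R$ than in $A$. The homogeneous maximal ideal has height $s+1>i$ in $\mathcal R$ and $s>i-1$ in $A$, so it plays no role. This proves (b).

(c) Let $R'=k[f_1,f_2]$ and $I'=(g_1,\dots,g_n)R'$. The map defined by the $G_i$ is birational onto its image, since $K=k(f_1/f_2)$. By Lemmas 2 and 3, the homogeneous reductions $J'$ of $I'$ intersect in $(f_1,f_2)^{2\delta-1}R'$.

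Each $J'R$ is a homogeneous reduction of $I$. Extension from $R'$ to the free module $R$ commutes with arbitrary intersections of ideals. Hence $\operatorname{gradedcore}(I)\subset(f_1,f_2)^{2\delta-1}$, and this ideal lies in $\operatorname{core}(I)$ by Lemma 2.

(d) Applying (F4) to the $G_i$ and substituting $f_1,f_2$ gives $\gcd V_p=\Phi_p$. Following [EU], change the basis of $V$ so that $(g_1(p),\dots,g_n(p))=(0,\dots,0,1)$, and change $\varphi$ accordingly. The row in question is unchanged and is now the last row of $\varphi$. Its entries generate $(V_p):g_n$. Since $g_n$ is prime to $\Phi_p$,

$$(V_p)\subset(V_p):g_n\subset(\Phi_p).$$

So the gcd of these entries is $\Phi_p$. ∎
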